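\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ssupp}{SS}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sHom}{\mathcal{H}om}

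\title{Proper kernels via skyscraper sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda\subseteq T^*X$ be a closed conic subanalytic isotropic,
$\Sigma\subseteq T^*Y$ a closed conic subset, and $K$ a sheaf on $X\times Y$
with microsupport in $-\Lambda\times\Sigma$. We give a short proof that
convolution with $K$ takes compact objects of $\Sh_\Lambda(X)$ to compact
objects of $\Sh_\Sigma(Y)$ exactly when all the fibers $K|_{\{x\}\times Y}$
are compact. For subanalytic isotropic $\Sigma$, this is a theorem of Hu.
We project the skyscraper sheaves to $\Sh_\Lambda(X)$, and check that the
resulting objects are compact generators and that convolution sends them to
the fibers of $K$. Isotropy is used once, to apply the microlocal Morse lemma
on a small ball. The proof needs no triangulation, constructibility, exodromy,
K\"unneth formula or duality of sheaf categories, and it does not take compact
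generation as known.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Consider real analytic manifolds $X$ and $Y$ with closed conic subanalytic
singular isotropics $\Lambda\subseteq T^*X$ and $\Sigma\subseteq T^*Y$. Write
$\Sh_\Lambda(X)$ for the $\infty$-category of sheaves whose microsupport lies
in $\Lambda$. Its compact objects are Nadler's wrapped sheaves \cite{Nad},
which model partially wrapped Fukaya categories by the work of
Ganatra--Pardon--Shende \cite{GPS}. Kuo--Li \cite[Theorem 1.1]{KL} proved that
every cocontinuous functor $\Sh_\Lambda(X)\to\Sh_\Sigma(Y)$ has the form
\[
  F\longmapsto F\ast K:=\pi_{2,!}(\pi_1^*F\otimes K)
\]
for a unique $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$, where $\pi_1$ and
$\pi_2$ project $X\times Y$ to its factors.

\begin{question}
Which kernels give functors between the subcategories of compact objects?
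\end{question}

Hu \cite{Hu} found the answer: those whose fibers over the points of $X$ are
compact. Hu's proof uses the duality and the K\"unneth formula of \cite{KL} to
view $K$ as an object of $\Sh_{-\Lambda}(X)\otimes\Sh_\Sigma(Y)$. It develops
a notion of properness for objects of such tensor products, and shows that the
notion is compatible with localization. A Whitney triangulation adapted to
$\Lambda$ and the exodromy equivalence then reduce the question to
representations of a poset.

Ganatra--Kuo--Li--Wu \cite{GKLW} give geometric conditions under which a
wrapped kernel preserves compact objects. An appendix to their paper contains
a second proof of Hu's theorem, described in their introduction as a
computation with the six functors. Their preliminaries quote constructibility
and compact generation from \cite{KS,GPS}, where the latter is obtained by
triangulating $X$.

\subsection{Main results and overview}

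From now on, $X$ is a real analytic manifold and $\Lambda\subseteq T^*X$ is a
closed conic subanalytic singular isotropic. We allow $Y$ to be any smooth
manifold and $\Sigma\subseteq T^*Y$ to be any closed conic subset.

\begin{thm}[Theorem \ref{main} and Corollary \ref{classification}]
For $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$, the following are equivalent.
\begin{enumerate}[(1)]
\item The functor $(-)\ast K\colon\Sh_\Lambda(X)\to\Sh_\Sigma(Y)$ preserves
compact objects.
\item The fiber $K|_{\{x\}\times Y}$ is compact in $\Sh_\Sigma(Y)$ for all
$x\in X$.
\end{enumerate}
Convolution identifies the full subcategory of these kernels with
$\Fun^{\ex}(\Sh_\Lambda(X)^\omega,\Sh_\Sigma(Y)^\omega)$.
\end{thm}

The fiber over $x$ is the convolution of $K$ with the skyscraper sheaf at $x$.
The skyscraper need not lie in $\Sh_\Lambda(X)$, so we apply the left adjoint
of the inclusion $\Sh_\Lambda(X)\subseteq\Sh(X)$ and call the result
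$\delta_x$. The equivalence of (1) and (2) is immediate from two facts:
\begin{enumerate}[(a)]
\item the objects $\delta_x$ are compact generators of $\Sh_\Lambda(X)$
(Proposition \ref{generators});
\item the left adjoint does not change convolution with $K$, so
$\delta_x\ast K\simeq K|_{\{x\}\times Y}$ (Proposition \ref{invariance}).
\end{enumerate}
For (a), we show that $\delta_x$ corepresents compactly supported sections on
any small ball around $x$. These functors commute with colimits, and together
they detect the zero sheaf. For (b), we use that Verdier duality changes the
sign of the microsupport.

Section \ref{sec:prelim} lists the textbook results that we quote, and
Sections \ref{sec:generators} and \ref{sec:convolution} contain the proof. The
last sentence of the theorem then follows from \cite[Theorem 1.1]{KL}, as it
does in \cite{Hu}. Section \ref{sec:classification} removes this dependence
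too, by deriving the theorem of Kuo--Li from (a) and (b).

\begin{rem}
The ingredients have precedents. Lemma \ref{ball} is the argument of
\cite[Lemma 8.4.7]{KS}, with a radius that is uniform in the sheaf. Projected
skyscrapers appear as compact generators in the Betti geometric Langlands
literature; see \cite[Appendix B]{BZSV}. By adjunction, (b) is equivalent to a
known estimate for the right adjoint of convolution \cite[\S4]{KL},
\cite[Proposition 3.8]{Zha}; see also \cite[\S5]{GKLW}. Our contribution is
the route to Hu's theorem, and in particular the direct passage from
Lemma \ref{ball} to (a), which takes the place of the theory of constructible
sheaves. We know the appendix of \cite{GKLW} only from its description, so we
cannot compare the two proofs line by line, and their formal steps may overlap.
\end{rem}

\subsection{Notations and conventions}

Sheaves take values in the $\infty$-category $\Sp$ of spectra, and $\map$
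denotes mapping spectra. We write $\mathcal C^\omega$ for the compact objects
of $\mathcal C$, and $\Fun^L$ and $\Fun^{\ex}$ for cocontinuous and exact
functors. For $Z\subseteq X$ locally closed, $\bS_Z$ is the constant sheaf on
$Z$ with value the sphere spectrum, extended by zero. In particular,
$\bS_x:=\bS_{\{x\}}$ is the skyscraper at $x$. Neither $\Lambda$ nor $\Sigma$
is required to contain the zero section.

\begin{rem}
As in \cite{Hu}, one may use coefficients in a compactly generated rigid
symmetric monoidal stable $\infty$-category $\mathcal V$. Mapping objects are
then taken in $\mathcal V$, functors are $\mathcal V$-linear, and the
generators are the objects $\delta_x\otimes v$ with $v\in\mathcal V^\omega$.
Such a $v$ is dualizable, so tensoring with it preserves compact objects, and
the proofs are otherwise unchanged.
\end{rem}

\subsection*{AI Declaration}
This paper was written by Claude, an AI system.

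\section{Preliminaries}\label{sec:prelim}

In this section, $M$ and $N$ are smooth manifolds.

\subsection{Sheaves and compact objects}

We use the six operations on sheaves of spectra, with base change and the
projection formula \cite{Vol}. On a manifold, equivalences of sheaves are
detected on stalks \cite[Theorem 7.2.3.6 and Corollary 7.2.1.12]{HTT}.

\begin{notation}
Let $F\in\Sh(M)$. For $C\subseteq M$ compact, put
\[
  \Gamma_C(F):=\map(\bS_C,F)\simeq\fib\bigl(F(U)\to F(U\setminus C)\bigr),
\]
where $U$ is any open neighborhood of $C$. Let $p$ be the map from $M$ to a
point. The compactly supported sections on an open set $B$ are
\[
  \Gamma_c(B;F):=\colim_{C\subseteq B\text{ compact}}\Gamma_C(F)
  \simeq p_!(\bS_B\otimes F).
\]
The second expression shows that $\Gamma_c(B;-)$ preserves colimits.
\end{notation}

\begin{notation}
For $G\in\Sh(M)$ and a spectrum $T$, let $D_TG:=\sHom(G,p^!T)$ be the Verdier
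dual of $G$ with values in $T$. By adjunction,
\begin{equation}\label{eq:dual}
  \map(E,D_TG)\simeq\map\bigl(\Gamma_c(M;E\otimes G),T\bigr),
\end{equation}
naturally in $E\in\Sh(M)$.
\end{notation}

\begin{recollection}[{\cite[Theorem 2.1]{Nee}}]\label{thick}
Let $\mathcal C$ be a presentable stable $\infty$-category. A set $S$ of
compact objects is a set of \emph{compact generators} if the only object $c$
with $\map(s,c)\simeq0$ for all $s\in S$ is zero. In that case $S$ generates
$\mathcal C$ under shifts and colimits, and it generates $\mathcal C^\omega$
under shifts, finite colimits and retracts.
\end{recollection}

\subsection{Microsupport}

We need four standard facts from \cite{KS}. That book treats bounded complexes
of modules. Its arguments apply to sheaves of spectra thanks to the
non-characteristic deformation lemma of Robalo--Schapira
\cite[Theorem 4.1]{RS}; see \cite[\S3]{Zha}.

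\begin{recollection}[{\cite[Exercise V.7]{KS}, \cite[Proposition 4.1]{Zha}}]
\label{adjoint}
For a closed conic subset $A\subseteq T^*M$, the stable subcategory
$\Sh_A(M)\subseteq\Sh(M)$ is presentable and closed under limits and colimits.
Its inclusion has a left adjoint $\iota_A^*$.
\end{recollection}

\begin{recollection}\label{estimates}
Let $A\subseteq T^*M$ be closed and conic.\footnote{In (1), $p^!T$ is locally
constant, so the non-characteristic hypothesis of the cited result holds. In
(2), the cited result shows that each point of $\ssupp(H|_{M\times\{y\}})$ is
a limit of $T^*M$-components of points of $\ssupp(H)$. For sheaves of spectra,
both statements are also special cases of \cite[Proposition 3.8]{Zha}.}
\begin{enumerate}[(1)]
\item If $G\in\Sh_{-A}(M)$, then $D_TG\in\Sh_A(M)$ for every spectrum $T$
\cite[Proposition 5.4.14]{KS}.
\item If $H\in\Sh_{A\times T^*N}(M\times N)$, then
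$H|_{M\times\{y\}}\in\Sh_A(M)$ for every $y\in N$ \cite[Corollary 6.4.4]{KS}.
\end{enumerate}
\end{recollection}

Part (2) is needed even to state the theorem: with the factors exchanged, it
says that the fibers $K|_{\{x\}\times Y}$ belong to $\Sh_\Sigma(Y)$.

\begin{recollection}[{Microlocal Morse lemma, \cite[Corollary 5.4.19]{KS}}]
\label{morse}
Let $F\in\Sh(M)$, let $\varphi\colon M\to\RR$ be smooth and proper, and let
$a<b$. If $d\varphi(z)\notin\ssupp(F)$ whenever $a\le\varphi(z)<b$, then the
restriction $F(\{\varphi<b\})\to F(\{\varphi<a\})$ is an equivalence.
\end{recollection}

\begin{recollection}[{Microlocal Bertini--Sard theorem,
\cite[Proposition 8.3.12]{KS}}]\label{sard}
Let $M$ be real analytic, let $A\subseteq T^*M$ be a closed conic subanalytic
isotropic, and let $\varphi\colon M\to\RR$ be analytic and proper. Then
$\{\varphi(z)\mid d\varphi(z)\in A\}$ is a closed discrete subset of $\RR$.
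\end{recollection}

The last statement involves no sheaves. It holds because the Liouville form
vanishes on $A$, which forces $\varphi$ to be locally constant on the
subanalytic set $\{z\mid d\varphi(z)\in A\}$.

\section{Skyscrapers as compact generators}\label{sec:generators}

In this section, we prove (a).

\begin{defn}
For $x\in X$, put $\delta_x:=\iota_\Lambda^*\bS_x\in\Sh_\Lambda(X)$.
\end{defn}

\begin{lem}\label{ball}
Every $x\in X$ has arbitrarily small open neighborhoods $B$ such that
\[
  \map(\delta_x,-)\simeq\Gamma_c(B;-)
\]
as functors $\Sh_\Lambda(X)\to\Sp$.
\end{lem}

\begin{proof}
Choose an analytic chart $U\cong\RR^n$ centered at $x$, and let $B_r$ be the
open ball of radius $r$. The function $\varphi(z)=-|z|^2$ is proper on $U$. By
Recollection \ref{sard}, there is $\varepsilon>0$ such that
$d\varphi(z)\notin\Lambda$ for $0<|z|<\varepsilon$.

Let $F\in\Sh_\Lambda(X)$ and $0<r<\varepsilon$. Recollection \ref{morse}, with
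$a=-r^2$ and $b=0$, shows that
\[
  F(U\setminus\{x\})\longrightarrow F(U\setminus\overline{B}_r)
\]
is an equivalence. Hence so is
$\Gamma_{\{x\}}(F)\to\Gamma_{\overline B_r}(F)$. For $0<s\le\varepsilon$, we
obtain
\[
  \map(\delta_x,F)\simeq\Gamma_{\{x\}}(F)
  \xrightarrow{\ \simeq\ }\colim_{0<r<s}\Gamma_{\overline B_r}(F)
  \simeq\Gamma_c(B_s;F),
\]
naturally in $F$.
\end{proof}

\begin{prop}\label{generators}
The objects $\delta_x$, for $x\in X$, are compact generators of
$\Sh_\Lambda(X)$.
\end{prop}

\begin{proof}
Colimits in $\Sh_\Lambda(X)$ are computed in $\Sh(X)$, and $\Gamma_c(B;-)$
preserves them. So $\delta_x$ is compact by Lemma \ref{ball}.

Suppose that $F\in\Sh_\Lambda(X)$ satisfies $\map(\delta_x,F)\simeq0$ for all
$x$. By the same lemma, $\Gamma_c(B;F)\simeq0$ for all $B$ in a basis of the
topology of $X$. Let $T$ be any spectrum. Formula \eqref{eq:dual} with
$E=\bS_B$ gives $(D_TF)(B)\simeq0$ for these $B$. Thus $D_TF$ has zero stalks,
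and so it vanishes. Formula \eqref{eq:dual} with $E=\bS_x$ now gives
$\map(F_x,T)\simeq0$. Taking $T=F_x$ shows that $F_x\simeq0$ for each $x$, so
$F\simeq0$.
\end{proof}

\section{Convolution with skyscrapers}\label{sec:convolution}

We now prove (b) and deduce the main theorem. Fix
$K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$. The formula for $F\ast K$ defines
a cocontinuous functor $\Sh(X)\to\Sh(Y)$.

\begin{prop}\label{invariance}
For every $F\in\Sh(X)$, the unit $F\to\iota_\Lambda^*F$ induces an equivalence
\[
  F\ast K\xrightarrow{\ \simeq\ }(\iota_\Lambda^*F)\ast K.
\]
\end{prop}

\begin{proof}
Let $y\in Y$ and put $G=K|_{X\times\{y\}}$. By base change, the stalk of this
map at $y$ is
\[
  \Gamma_c(X;F\otimes G)\longrightarrow\Gamma_c(X;\iota_\Lambda^*F\otimes G).
\]
By the Yoneda lemma, it suffices to show that we get an equivalence after
applying $\map(-,T)$, for every spectrum $T$. By \eqref{eq:dual}, the
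resulting map is precomposition with the unit,
\[
  \map(\iota_\Lambda^*F,D_TG)\longrightarrow\map(F,D_TG).
\]
Recollection \ref{estimates} gives $G\in\Sh_{-\Lambda}(X)$ and then
$D_TG\in\Sh_\Lambda(X)$. So this map is an equivalence by the definition of
$\iota_\Lambda^*$.
\end{proof}

\begin{thm}\label{main}
Convolution with $K$ maps $\Sh_\Lambda(X)$ into $\Sh_\Sigma(Y)$. It maps
$\Sh_\Lambda(X)^\omega$ into $\Sh_\Sigma(Y)^\omega$ if and only if
$K|_{\{x\}\times Y}\in\Sh_\Sigma(Y)^\omega$ for all $x\in X$.
\end{thm}

\begin{proof}
By Proposition \ref{invariance},
\[
  \delta_x\ast K\simeq\bS_x\ast K
  \simeq\pi_{2,!}(\bS_{\{x\}\times Y}\otimes K)\simeq K|_{\{x\}\times Y}.
\]
This sheaf lies in $\Sh_\Sigma(Y)$ by Recollection \ref{estimates}(2). By
Proposition \ref{generators} and Recollection \ref{thick}, the $\delta_x$
generate $\Sh_\Lambda(X)$ under shifts and colimits, which gives the first
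assertion.

If convolution preserves compact objects, then each fiber is compact, because
$\delta_x$ is. Conversely, suppose that each fiber is compact. The objects
$F\in\Sh_\Lambda(X)$ with $F\ast K$ compact include the $\delta_x$, and are
closed under shifts, finite colimits and retracts. By
Recollection \ref{thick}, they include all of $\Sh_\Lambda(X)^\omega$.
\end{proof}

\begin{rem}
Subanalyticity and isotropy served only to choose $\varepsilon$ in
Lemma \ref{ball}. Isotropy alone would not suffice. Let
$Z=\{0\}\cup\{1/n\mid n\ge1\}\subseteq X=\RR$, let $\Lambda$ be the union of
the cotangent fibers over $Z$, and let $Y$ be a point with $\Sigma=T^*Y$. Then
$\bS_Z$ is compact in $\Sh_\Lambda(X)\simeq\Sh(Z)$, and
$K=\bigoplus_n\bS_{1/n}$ has compact stalks. However,
$\bS_Z\ast K\simeq\bigoplus_n\bS$ is not compact.
\end{rem}

\section{Functors between wrapped sheaves}\label{sec:classification}

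The proof of the criterion is complete. To classify the functors between
compact objects, one must also know that every cocontinuous functor has a
unique kernel. This is \cite[Theorem 1.1]{KL}, which Zhang \cite{Zha} extended
to arbitrary closed conic subsets. We deduce it from the version with no
microsupport conditions.

\begin{recollection}\label{free}
Convolution gives an equivalence $\Sh(X\times Y)\simeq\Fun^L(\Sh(X),\Sh(Y))$
\cite[Proposition 3.2]{KSZ}. For $E\in\Sh(X)$ and $G\in\Sh(Y)$, one has
$\ssupp(E\boxtimes G)\subseteq\ssupp(E)\times\ssupp(G)$
\cite[Proposition 5.4.1]{KS}.
\end{recollection}

\begin{prop}[Kuo--Li, Zhang]\label{kernels}
The functor
\[
  \Theta\colon\Sh_{-\Lambda\times\Sigma}(X\times Y)\longrightarrow
  \Fun^L(\Sh_\Lambda(X),\Sh_\Sigma(Y)),\qquad K\longmapsto(-)\ast K,
\]
is an equivalence.
\end{prop}

\begin{proof}
Since $\iota_\Lambda^*$ is a localization, $\Phi\mapsto\Phi\circ\iota_\Lambda^*$
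embeds the target fully faithfully in $\Fun^L(\Sh(X),\Sh(Y))$. By
Proposition \ref{invariance}, the composite of $\Theta$ with this embedding is
a restriction of the equivalence in Recollection \ref{free}. So $\Theta$ is
fully faithful. It also preserves colimits, so it remains to find generators
of the target in its image.

For $x\in X$ and $G\in\Sh_\Sigma(Y)$, the functor
$\Phi_{x,G}=\map(\delta_x,-)\otimes G$ is cocontinuous, because $\delta_x$ is
compact. The Yoneda lemma gives
$\map(\Phi_{x,G},\Phi)\simeq\map(G,\Phi(\delta_x))$. If this vanishes for all
$x$ and $G$, then $\Phi\simeq0$ by Proposition \ref{generators}. So the
$\Phi_{x,G}$ generate the target.

Choose $B\ni x$ as in Lemma \ref{ball}, and put $E=\iota_{-\Lambda}^*\bS_B$.
Then $E\boxtimes G\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$, and naturally in
$F\in\Sh_\Lambda(X)$ we have
\[
  F\ast(E\boxtimes G)\simeq\Gamma_c(X;E\otimes F)\otimes G
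  \simeq\Gamma_c(B;F)\otimes G\simeq\Phi_{x,G}(F).
\]
The first step is base change and the projection formula. The second is
Proposition \ref{invariance} for $-\Lambda$, with $F$ viewed as a kernel on
$X\times\mathrm{pt}$. The third is Lemma \ref{ball}.
\end{proof}

\begin{cor}\label{classification}
Let $\mathcal P\subseteq\Sh_{-\Lambda\times\Sigma}(X\times Y)$ be the full
subcategory of kernels $K$ with $K|_{\{x\}\times Y}\in\Sh_\Sigma(Y)^\omega$
for all $x\in X$. Convolution gives an equivalence
\[
  \mathcal P\simeq\Fun^{\ex}(\Sh_\Lambda(X)^\omega,\Sh_\Sigma(Y)^\omega).
\]
\end{cor}

\begin{proof}
By Proposition \ref{generators}, $\Sh_\Lambda(X)$ is compactly generated, so
restriction identifies the target of $\Theta$ with
$\Fun^{\ex}(\Sh_\Lambda(X)^\omega,\Sh_\Sigma(Y))$. By
Proposition \ref{kernels} and Theorem \ref{main}, $\mathcal P$ corresponds to
the functors with values in $\Sh_\Sigma(Y)^\omega$.
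\end{proof}

\end{document}
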